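\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hR}{\mathfrak{h}_{\R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\proofof}[1]{\par\medskip\noindent{\it #1:} }
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\title{The Steinberg Cross-Section for Non-Connected Kac-Moody Groups of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
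\begin{document}
\maketitle

\begin{abstract}
Mohrdieck proved that, in a non-connected affine Kac-Moody group, the fundamental characters are coordinates on the Steinberg cross-section when the loop rotation $q$ is small. We extend this theorem to every indecomposable generalised Cartan matrix, symmetrisable or not, and every diagram automorphism, with an explicit domain in place of the condition on $q$. We then decide what happens without a smallness condition: the characters separate all points of the cross-section at which they are defined if and only if the matrix is of finite or affine type. In affine type the coordinates of the cross-section are linear combinations of characters whenever $0<|q|<1$. In every indefinite type there are distinct points of the cross-section, both conjugate to trace class elements, at which all characters agree.
\end{abstract}

\section{Introduction}

Our goal is to establish Steinberg's cross-section theorem for an arbitrary Kac-Moody group extended by a diagram automorphism, and to find out for which groups it holds globally. Steinberg \cite{St} showed that the fundamental characters of a simply connected semisimple group map his cross-section isomorphically onto affine space; see \cite{Mo1} for non-connected groups. Br\"uchert \cite{Br} proved the analogue for connected affine Kac-Moody groups and Mohrdieck \cite{Mo2} for non-connected ones, in both cases for sufficiently small $|q|$. Mohrdieck and Wendt \cite{MW} related the cross-section of an untwisted loop group to semistable bundles on an elliptic curve. For connected symmetrisable groups of indefinite type, Mokler \cite{Mk} obtained a local result near the Coxeter element.

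Let $G$ be the minimal Kac-Moody group of an indecomposable generalised Cartan matrix, with maximal torus $T$. Let $\tau$ be a diagram automorphism and $J$ a set of representatives of its orbits on the simple roots. For $z\in T$ the cross-section is
\[
S_z:\C^J\to G\tau,\qquad S_z(c)=\Big(\prod_{i\in J}x_i(c_i)n_i\Big)z\tau .
\]
In the affine case $q=z^{-\delta}$. We call an element \emph{traceable} if it is conjugate to one that is of trace class in all irreducible modules with $\tau$-fixed dominant highest weight. The characters extend uniquely to class functions on the traceable elements. In affine type these elements are exactly those with $|q|<1$, so this is the domain used in \cite{Br,Mo2}.

Our main result (Theorem \ref{main}) has three parts.
\begin{itemize}
\item[(i)] In every type, the fundamental characters map an explicit Reinhardt domain $\Omega_z\subset\C^J$ biholomorphically onto a domain of comparable size. We have $\Omega_z=\C^J$ in finite type, and in affine type for $|q|$ below an explicit bound. This contains the main theorem of \cite{Mo2}.
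\item[(ii)] In affine type, for every $0<|q|<1$, the algebra spanned by the characters restricts isomorphically to the coordinate ring of the cross-section.
\item[(iii)] In every indefinite type and for every $\tau$, there are distinct traceable points of the cross-section at which all characters agree.
\end{itemize}
Thus the global form of Steinberg's theorem characterises the finite and affine types.

All three parts come from one procedure: write a point of the cross-section as a product of a lower and an upper triangular factor, exchange the factors, and repeat. This is Rutishauser's LR algorithm \cite{Ru}. It was studied on Coxeter double Bruhat cells in \cite{HKKR}, and Williams \cite{Wi} identified it there with a $Q$-system. For the connection between $Q$-systems and Steinberg's section in finite type, see Francone and Leclerc \cite{FL}. We derive the recursion for arbitrary $\tau$ and study its asymptotics. In affine type it obeys a maximum principle, which plays the part of the semistability theorem of \cite{MW}. In indefinite type it defines a proper map of degree zero.

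Section 2 introduces the groups and their characters. Section 3 treats the refactorisation of the cross-section. The main theorem is stated and proved in Section 4.

\section{Non-Connected Kac-Moody Groups}

\subsection{Basic definitions}

Let $C=(C_{ij})_{i,j\in I}$ be an indecomposable generalised Cartan matrix and put $C_*=\max|C_{ij}|\geq2$. Let $\tau$ be a permutation of $I$ preserving $C$. Fix an ordered set $J$ of orbit representatives, and let $N_i$ be the length of the orbit of $i$. Products over $J$ are taken in the chosen order.

Fix a lattice $P$ with linearly independent simple roots $\alpha_i\in P$ and linearly independent coroots $h_i\in\Hom(P,\Z)$, where $\alpha_j(h_i)=C_{ij}$. We assume that $\tau$ acts on $P$ with finite order $N$, permuting roots and coroots according to their indices. We also assume that there are $\tau$-fixed weights $\Lambda_i\in P$ with $\Lambda_i(h_j)=\delta_{ij}$ for $i,j\in J$. Such data always exist: take $P$ free on symbols $\lambda_i,\varepsilon_i$ permuted by $\tau$, with $\lambda_i(h_j)=\delta_{ij}$, $\varepsilon_i(h_j)=0$ and $\alpha_j=\varepsilon_j+\sum_iC_{ij}\lambda_i$.

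Let $\mathfrak g$ be the Kac-Moody algebra \cite{Kac}, with Chevalley generators $e_i,f_i$. The minimal Kac-Moody group $G$ is generated by $T=\Hom(P,\C^*)$ and the images of homomorphisms $\phi_i:SL_2(\C)\to G$. These images generate a normal subgroup $G'$. We write $t^\lambda$ for the value of $\lambda\in P$ at $t\in T$, and
\[
x_i(a)=\phi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
y_i(b)=\phi_i\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad
n_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The elements $d^{h_i}=\phi_i(\mathrm{diag}(d,d^{-1}))$ generate a subtorus $T'$. We have
\begin{equation}\label{rel}
tx_i(a)t^{-1}=x_i(t^{\alpha_i}a),\quad ty_i(b)t^{-1}=y_i(t^{-\alpha_i}b),\quad [x_i(a),y_j(b)]=1\ \ (i\neq j).
\end{equation}
The automorphism $\tau$ acts on $G$ by $\tau\circ\phi_i=\phi_{\tau i}$, and we work in $G\rtimes\langle\tau\rangle$.

Put $\hR=\Hom(P,\R)$. An element $h\in\hR$ defines a \emph{positive} element $e^h\in T$, and $t\in T$ defines $\log|t|\in\hR$. Let $\fa\subset\hR$ be the fixed space of $\tau$. Denote by $L(t)\in\fa$ the average of $\log|t|$ over $\langle\tau\rangle$, and by $\gamma_i\in\fa$ the average of $h_i$. Let $\fa'$ be the span of the $\gamma_i$. On $\fa$ we have $\alpha_{\tau i}=\alpha_i$, and the $\alpha_i$ with $i\in J$ are linearly independent there. For $i,j\in J$,
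\begin{equation}\label{signs}
\Lambda_i(\gamma_j)=\delta_{ij},\quad |\alpha_i(\gamma_j)|\leq C_*,\quad \alpha_i(\gamma_i)\leq2,\quad \alpha_i(\gamma_j)\leq0\ \ (i\neq j).
\end{equation}
Applying \cite[Theorem 4.3]{Kac} to $C$ and its transpose and averaging, we obtain the following. Sums run over $J$.
\begin{itemize}
\item[(Fin)] In finite type there is $\gamma\in\sum\R_{>0}\gamma_j$ with all $\alpha_i(\gamma)>0$.
\item[(Aff)] In affine type the null root $\delta$ and the canonical central element $K$ are fixed by $\tau$. We have $K=\sum k_j\gamma_j$ with positive integers $k_j=\Lambda_j(K)$, and all $\alpha_i(K)=0$.
\item[(Ind)] In indefinite type there is $\gamma\in\sum\R_{>0}\gamma_j$ with all $\alpha_i(\gamma)<0$. There is also $\beta\in\sum\R_{\geq1}\alpha_j$ with all $\beta(\gamma_i)\leq-1$.
\end{itemize}

\subsection{Representation theory}

Let $P_+^\tau$ be the set of $\tau$-fixed dominant weights. For $\Lambda\in P^\tau_+$, the group $G\rtimes\langle\tau\rangle$ acts on the irreducible highest weight module $V=V(\Lambda)$, with $\tau$ fixing the highest weight vector. Let $\Delta_\Lambda(g)$ be the diagonal matrix coefficient of this vector. Let $V_n$ be the sum of the weight spaces $V_{\Lambda-\beta}$ with $\hgt\beta=n$, and $\Pi_n$ the projection onto $V_n$. Clearly $\dim V_n\leq|I|^n$.

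If $C$ is symmetrisable, we give $V$ its positive definite contravariant Hermitian form \cite[Theorem 11.7]{Kac}. Otherwise we regard $V$ as a quotient of the free algebra on the $f_i$, declare distinct words orthogonal and words of length $n$ to have norm $n!$, and take the quotient norm. In both cases the weight spaces are orthogonal and $\tau$ is unitary. Write $\overline V$ for the completion and $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{norm}
Let $l=1+\max_i\Lambda(h_i)$. The maps $f_i:V_n\to V_{n+1}$ and $e_i:V_{n+1}\to V_n$ have norm at most $C_*(n+l)$.
\end{lemma}
\proofof{Proof}
In the symmetrisable case, decompose $V$ orthogonally under the $i$-th $\mathfrak{sl}_2$. Suppose that $w\in V_n$ lies $k$ steps below an $\mathfrak{sl}_2$-highest vector of weight $m$. Then $k\leq n$, $m\leq\Lambda(h_i)+C_*n$, and $\|f_iw\|^2=(k+1)(m-k)\|w\|^2$. This gives the bound for $f_i$ and for its adjoint $e_i$.

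In the other case it suffices to work in the free algebra, where $f_i$ has norm $n+1$. On words of length $n+1$, the operator $e_i$ is a sum of $n+1$ operators. The $p$-th one deletes the $p$-th letter if it is $f_i$, multiplying by a scalar of modulus at most $\Lambda(h_i)+C_*n$, and kills the other words. Its norm is at most $(\Lambda(h_i)+C_*n)/(n+1)$.
\eop

\begin{definition}
An element of $G\tau$ is \emph{of trace class} if it extends to a trace class operator on $\overline{V(\Lambda)}$ for every $\Lambda\in P_+^\tau$. An element $g$ is \emph{traceable} if some $G$-conjugate $g'$ of it is of trace class. We then set $\chi_\Lambda(g)=\Tr(g'\,|\,\overline{V(\Lambda)})$.
\end{definition}

The conjugating element is usually an unbounded operator, so this needs justification.

\begin{proposition}\label{conj}
If $g$ and $g'=xgx^{-1}$ are of trace class, where $x\in G$, then they have the same trace on $\overline V$.
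\end{proposition}
\proofof{Proof}
The groups $T$ and $\phi_i(SL_2)$ preserve the sums of weight spaces along $\alpha_i$-strings. These sums are finite dimensional and mutually orthogonal. Hence every element of $G$ has an adjoint mapping $V$ to $V$, and so $x$ and $x^{-1}$ are closable. Let $\Gamma\subset\overline V\oplus\overline V$ be the closure of the graph of $x$. Both projections $\Gamma\to\overline V$ are then injective with dense image.

The compact operator $g\oplus g'$ preserves $\Gamma$. The two projections intertwine its restriction to $\Gamma$ with $g$ and $g'$ respectively, and so they intertwine the Riesz projections at each $\lambda\neq0$. These have finite rank, so their images are mapped bijectively onto each other. Thus $g$ and $g'$ have the same non-zero eigenvalues, with the same algebraic multiplicities. By Lidskii's theorem \cite{Si} the trace is the sum of these eigenvalues.
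\eop

\begin{lemma}\label{estimate}
Let $0\leq\eta<1$ and $R$ satisfy $|I|e^{-R}<(1-\eta)^2$, and put
\[
\Theta_l(\eta,R)=\sum_{n\geq0}|I|^ne^{-Rn}(1-\eta)^{-2(n+l)} .
\]
Let $X$ be a product of elements $x_j(a)$ and $Y$ a product of elements $y_j(b)$, where in each product the moduli of the parameters have sum at most $\eta/C_*$. Let $t\in T$ satisfy $|t^{\alpha_i}|\geq e^R$ for all $i\in I$. Then $g=YtX\tau$ is of trace class, and on $V(\Lambda)$, with $l$ as in Lemma \ref{norm},
\begin{align*}
\|g-t\tau\|_1&\leq|t^\Lambda|\,\big(\Theta_l(\eta,R)-\Theta_l(0,R)\big),\\
\|g-t^\Lambda\Pi_0\|_1&\leq|t^\Lambda|\,\big(\Theta_l(\eta,R)-1\big).
\end{align*}
\end{lemma}
\proofof{Proof}
By Lemma \ref{norm}, the component $V_n\to V_{n+k}$ of $Y$ and the component $V_{n+k}\to V_n$ of $X$ have norm at most $\eta^k\binom{n+l+k-1}{k}$. So $\|(Y-1)\Pi_n\|$ and $\|\Pi_n(X-1)\|$ are at most $(1-\eta)^{-(n+l)}-1$. Also $\|t\Pi_n\|_1\leq|t^\Lambda||I|^ne^{-Rn}$. The first inequality follows on writing $YtX=\sum_nY\Pi_nt\Pi_nX$. For the second, add $\|t\tau-t^\Lambda\Pi_0\|_1\leq|t^\Lambda|(\Theta_l(0,R)-1)$.
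\eop

The next lemma is known, see \cite{Br,EFK}. We include a proof covering our setting.

\begin{lemma}\label{afftrace}
Let $C$ be affine, $g\in G'z\tau$ and $q=z^{-\delta}$. If $|q|<1$, then $g$ is of trace class. If $|q|\geq1$, then $g$ is not traceable.
\end{lemma}
\proofof{Proof}
Since $\tau$ is unitary and $q$ is invariant under conjugation, it suffices to study the operator $g=g'z$ with $g'\in G'$.

Let $|q|<1$. Moving a factor from $T'$ into $g'$, we may assume that $|z^{\alpha_i}|=e^\epsilon>1$ for all $i$. If $\Lambda-\beta$ is a weight, then $(\beta|\beta)\leq2(\Lambda|\beta)$ by \cite[Proposition 11.4]{Kac}. The form is positive semidefinite on the root lattice, so $\beta(h_i)=O(\sqrt n)$ for $\hgt\beta\leq n$. Hence a fixed element of $\phi_i(SL_2)$ maps $V_{\leq n}$ into $V_{\leq n+O(\sqrt n)}$ with norm $e^{O(\sqrt n)}$, and the same follows for $g'$. The number of roots of given height, counted with multiplicity, is bounded, so $\dim V_n=e^{O(\sqrt n)}$. Thus $\|g\Pi_n\|_1\leq e^{-\epsilon n+O(\sqrt n)}$, which is summable.

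Let $|q|\geq1$ and $\Lambda(K)>0$. The algebra $[\mathfrak g,\mathfrak g]/\C K$ is a loop algebra, possibly twisted \cite[Chapters 7, 8]{Kac}. Multiplication by a suitable power of the loop variable commutes with $\Ad G'$ and lowers weights by $k\delta$, for some $k>0$. For a non-zero loop $x$, let $x_n$ be the result of $n$ such multiplications. For large $n$ it is a sum of negative root vectors. For fixed $0\neq w\in V$, the central term of $[x_n^*,x_n]$ shows that $\|x_nw\|^2/n$ has a positive limit. Moreover $gx_nw=q^{kn}(\Ad(g)x)_n\,gw$ for large $n$. So the vectors $x_nw/\sqrt n$ tend weakly to zero, while the norms of their images stay away from zero. Hence $g$ is not compact.
\eop

\section{Twisted Coxeter Cells}

\subsection{Refactorisation}

For $z\in T$ and $c\in\C^J$ let $S_z(c)=\big(\prod_{i\in J}x_i(c_i)n_i\big)z\tau$. If all $c_i\neq0$, define $t_m\in T$ and $\xi_{i,m}\in\C^*$ by $t_0=z\prod_{i\in J}c_i^{h_i}$ and
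\begin{equation}\label{rec}
\xi_{i,m}=\prod_{k=0}^{m-1}t_k^{-\alpha_{\tau^ki}},\qquad
t_m=t_{m-1}\prod_{i\in J,\ N_i|m}(1-\xi_{i,m})^{h_i}.
\end{equation}
The recursion runs as long as the factors $1-\xi_{i,m}$ occurring in it are non-zero. Put
\[
v_m=L(t_m),\qquad u_m=v_0+\dots+v_{m-1},\qquad u_0=0,\qquad \xi_{i,0}=1 .
\]

\begin{proposition}\label{LR}
As long as the recursion runs, the following statements hold.
\begin{itemize}
\item[(i)] $S_z(c)$ is $G$-conjugate to an element $g_m=Y_mt_mX_m\tau$, with $g_0=S_z(c)$, where
\[
X_m=\prod_{i\in J}x_i(a_{i,m}),\quad Y_m=\prod_{i\in J}y_{\tau^mi}(b_{i,m}),\quad a_{i,m}b_{i,m}=-\xi_{i,m+1}.
\]
\item[(ii)] $|\Delta_\Lambda(S_z(c)^m)|=e^{\Lambda(u_m)}$ for $\Lambda\in P^\tau_+$.
\item[(iii)] If $N_i|m$, then $|\xi_{i,m}|=e^{-\alpha_i(u_m)}$.
\end{itemize}
\end{proposition}
\proofof{Proof}
(i) Write $i'=\tau^mi$. Let $d_i\in\C^*$ for $i\in J$, with $d_i=1$ unless $i'=i$, and put $d=\prod d_i^{h_i}$. By (\ref{rel}),
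\begin{equation}\label{collect}
\prod_{i\in J}y_{i'}(b_i/d_i)\,d_i^{h_i}\,x_i(a_i/d_i)=\Big(\prod_{i\in J}y_{i'}(b_i')\Big)\,d\,\Big(\prod_{i\in J}x_i(a_i')\Big),
\end{equation}
where $b_i'=b_id_i^{-1}\prod_{j<i}d_j^{-C_{ji'}}$ and $a_i'=a_id_i^{-1}\prod_{j>i}d_j^{-C_{ji}}$. If $d_j\neq1$, then $j'=j$ and so $C_{ji}=C_{ji'}$. Therefore $a_i'b_i'=a_ib_id^{-\alpha_{i'}}$.

For $m=0$, apply this to $x_i(c_i)n_i=y_i(1/c_i)c_i^{h_i}x_i(-1/c_i)$ and then move $z$ to the left of the $x_i$. This gives $g_0$, with $a_{i,0}b_{i,0}=-t_0^{-\alpha_i}$. For $m\geq1$ put
\[
g_m=Y_{m-1}^{-1}g_{m-1}Y_{m-1}=t_{m-1}\Big(\prod_{i\in J}x_i(a_{i,m-1})y_{i'}(b_{i,m-1})\Big)\tau .
\]
We have $x_i(a)y_{i'}(b)=y_{i'}(b/d_i)d_i^{h_i}x_i(a/d_i)$, where $d_i=1+ab$ if $i'=i$ and $d_i=1$ otherwise. In our case $1+ab=1-\xi_{i,m}$. Apply (\ref{collect}) and move $t_{m-1}$ to the right of the $y_{i'}$. The torus factor becomes $t_m$, and $a_{i,m}b_{i,m}=-\xi_{i,m}t_m^{-\alpha_{i'}}=-\xi_{i,m+1}$.

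(ii) With $Z_k=t_kX_k\tau$ we have $g_k=Y_kZ_k$ and $g_{k+1}=Z_kY_k$. By induction $g_0^m=Y_0\cdots Y_{m-1}Z_{m-1}\cdots Z_0$. Hence $\Delta_\Lambda(g_0^m)=\prod_{k<m}t_k^\Lambda$.

(iii) Put $p_0=t_0$ and $p_j=t_jt_{j-1}^{-1}$ for $j\geq1$, so that $\tau^j$ fixes $p_j$. Then
\[
-\log|\xi_{i,m}|=\sum_{j=0}^{m-1}\sum_{k=j}^{m-1}\alpha_{\tau^ki}(\log|p_j|).
\]
As a function of $k$, the summand is invariant under translation by $m$ and by $j$, hence by $m-j$. The inner sum is therefore $m-j$ times the mean value $\alpha_i(L(p_j))$. Finally $\sum_j(m-j)L(p_j)=u_m$.
\eop

\begin{corollary}\label{balance}
If $N|m$, there is a positive $\sigma\in T$ such that
\[
\sigma g_m\sigma^{-1}=\Big(\prod_{i\in J}y_i(b_i)\Big)\,t\,\Big(\prod_{i\in J}x_i(a_i)\Big)\tau,\qquad t=t_m\sigma\tau(\sigma)^{-1},
\]
with $\log|t|=v_m$ and $|a_i|=|b_i|=e^{-\alpha_i(u_{m+1})/2}$. For $m=0$, the element $\sigma$ can be chosen to depend only on $z$ and the $|c_i|$.
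\end{corollary}
\proofof{Proof}
By (\ref{rel}), conjugation by $T$ does not change $a_ib_it^{\alpha_i}$, which equals $-\xi_{i,m}$. As $\log|t_m|-v_m\in(1-\tau)\hR$, we can arrange $\log|t|=v_m$. Then $|a_ib_i|=e^{-\alpha_i(u_m+v_m)}$. The $\alpha_i$, $i\in J$, are independent on $\fa$, so a further conjugation by an element of $e^{\fa}$ makes $|a_i|=|b_i|$. For the last assertion, note that $a_{i,0}$ and $b_{i,0}$ are monomials in $c$ and $z$, up to sign.
\eop

\subsection{Positive points}

The function $f(x)=-\log(1-e^{-x})$ is a decreasing involution of $(0,\infty)$ with fixed point $\log2$. For any $v_0\in\fa$, consider the real recursion $u_m=v_0+\dots+v_{m-1}$,
\begin{equation}\label{real}
v_m=v_{m-1}-\sum_{i\in J}\kappa_{i,m}\gamma_i,\qquad
\kappa_{i,m}=\begin{cases}f(\alpha_i(u_m))&\text{if }N_i|m,\\0&\text{otherwise.}\end{cases}
\end{equation}
It runs as long as the arguments of $f$ are positive. Suppose that $t_0$ is positive, $v_0=L(t_0)$, and (\ref{real}) runs. By induction and Proposition \ref{LR}(iii), the recursion (\ref{rec}) then runs as well, with positive $t_m$ and the same $v_m$.

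Let $\cC=\{h\in\fa:\alpha_i(h)>0\text{ for all }i\}$. Let $\cB$ be the set of $v_0$ for which (\ref{real}) runs forever and $v_m$ converges to a point of $\cC$. Denote this limit by $\Psi(v_0)$. Note that $\Psi(v_0)-v_0\in\fa'$.

\begin{lemma}\label{escape}
Given $\epsilon,\eta>0$, choose $U>0$ with $\sum_{k\geq0}f(U+k\epsilon)\leq\min(\eta,\epsilon/2)$.
\begin{itemize}
\item[(i)] Suppose that $\alpha_j(v_{M-1})\geq2\epsilon$ and $\alpha_j(u_M)\geq U$ for some $j\in J$ and $M\geq1$. Then, as long as the recursion runs, $\alpha_j(u_m)\geq U+(m-M)\epsilon$ and $\alpha_j(v_m)\geq\epsilon$ for $m\geq M$, and $\sum_{m\geq M}\kappa_{j,m}\leq\eta$.
\item[(ii)] The set $\cB$ is open and $\Psi$ is continuous.
\item[(iii)] If $\min_j\alpha_j(v_0)$ is large, then $v_0\in\cB$. Moreover $\Psi(v_0)-v_0\to0$ as $\min_j\alpha_j(v_0)\to\infty$.
\end{itemize}
\end{lemma}
\proofof{Proof}
By (\ref{signs}) we have $\alpha_j(v_m)\geq\alpha_j(v_{m-1})-2\kappa_{j,m}$, and (i) follows by induction on $m$. Let $v_0\in\cB$, with all $\alpha_j(\Psi(v_0))>2\epsilon$. For any $\eta$, the hypotheses of (i) hold strictly for all $j$ once $M$ is large. They then hold on a neighbourhood of $v_0$. On that neighbourhood the recursion never stops, its limit lies in $\cC$, and $\Psi$ differs from the continuous function $v_{M-1}$ by $O(\eta)$. This proves (ii). For (iii) take $M=1$.
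\eop

\begin{proposition}\label{limit}
Let $z$ and the $c_i$ be positive. Suppose that $v_0=L(z)+\sum(\log c_i)\gamma_i$ lies in $\cB$, and that $h=\Psi(v_0)$ satisfies $\alpha_i(h)>\log|I|$ for all $i$. Then $S_z(c)$ is traceable, and
\[
\chi_\Lambda(S_z(c))=\chi_\Lambda(e^h\tau)\qquad\text{for all }\Lambda\in P_+^\tau .
\]
\end{proposition}
\proofof{Proof}
Let $m\to\infty$ through multiples of $N$. By Corollary \ref{balance}, $S_z(c)$ is conjugate to elements $g_m'=Ye^{v_m}X\tau$ in which the parameters of $X$ and $Y$ tend to zero. Fix $R$ with $\log|I|<R<\min_i\alpha_i(h)$. By Lemma \ref{estimate}, $g_m'$ is of trace class for large $m$, and $\|g_m'-e^{v_m}\tau\|_1\to0$ on each $V(\Lambda)$. By dominated convergence $\|e^{v_m}\tau-e^h\tau\|_1\to0$. The trace of $g_m'$ does not depend on $m$, by Proposition \ref{conj}.
\eop

\section{The Quotient Map and the Section}

We normalise the quotient map on the section by
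\[
F_z(c)=\big(z^{-\Lambda_i}\chi_{\Lambda_i}(S_z(c))\big)_{i\in J}.
\]
Put $R_0=2\log(100\,C_*|I|)+C_*|I|\log4$, and define
\begin{align*}
\cH_z&=\Big\{r\in\R_{>0}^J:\ \alpha_i\Big(L(z)+\sum_{j\in J}(\log r_j)\gamma_j\Big)>R_0\text{ for all }i\Big\},\\
\Omega_z&=\bigcup_{r\in\cH_z}\{c\in\C^J:|c_i|<r_i\text{ for all }i\}.
\end{align*}
In affine type, for $q=z^{-\delta}$ with $|q|<1$, let $\cA_z$ be the linear span of the functions $\chi_\Lambda$, $\Lambda\in P_+^\tau$, on $G'z\tau$.

\begin{theorem}\label{main}
Let $C$ be an indecomposable generalised Cartan matrix and $\tau$ a diagram automorphism.
\begin{itemize}
\item[(i)] For every $z\in T$, the points of $S_z(\Omega_z)$ are traceable, and $F_z$ maps $\Omega_z$ biholomorphically onto an open set with
\[
\tfrac12\Omega_z\subset F_z(\Omega_z)\subset2\Omega_z .
\]
We have $\Omega_z=\C^J$ in finite type, and in affine type if $|q|<e^{-R_0\hgt\delta}$. In indefinite type $\Omega_z$ is a neighbourhood of $0$ for every $z$.
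\item[(ii)] Let $C$ be affine and $0<|q|<1$. Then $\cA_z$ is an algebra graded by the level, and
\[
S_z^*:\cA_z\to\C[c_i:i\in J],\qquad\deg c_i=k_i,
\]
is an isomorphism of graded algebras.
\item[(iii)] Let $C$ be indefinite. There is a constant $R_1$ with the following property. Let $z\in T$ be positive, and let $h\in L(z)+\fa'$ satisfy $\alpha_i(h)>R_1$ for all $i$; such $h$ exist. Then there are distinct $c,c'\in\R_{>0}^J$ such that $S_z(c)$ and $S_z(c')$ are traceable and
\[
\chi_\Lambda(S_z(c))=\chi_\Lambda(e^h\tau)=\chi_\Lambda(S_z(c'))\qquad\text{for all }\Lambda\in P_+^\tau .
\]
\end{itemize}
Consequently, the characters separate the traceable points of $S_z(\C^J)$ for every $z$ if and only if $C$ is of finite or affine type.
\end{theorem}

The last sentence follows from (i)--(iii) and Lemma \ref{afftrace}. Here $S_z$ is injective, since $\Delta_{\Lambda_i}(S_z(c))=z^{\Lambda_i}c_i$.

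\medskip\noindent{\it Remark:} The lift $n_\tau$ used in \cite{Mo2} acts on $V(\Lambda)$ as our $\tau$ does, and the rotation $\tilde q^{-d}$ acts as an element of $T$. So the section $S_{\tilde q}$ of that paper acts as $S_z$ with $z=\tau(\tilde q^{-d})$. Its main theorem is the affine case of (i).

\medskip
For (i) we show that $F_z$ is close to the identity on each of the polydiscs that make up $\Omega_z$. For (ii) we show that the characters of positive level have no common zero on the section apart from the origin, and then count dimensions. For (iii) we compute the degree of $\Psi$.

\subsection{The section in arbitrary type}

\proofof{Proof of Theorem \ref{main}(i)}
Fix $r\in\cH_z$. Put $\|c\|_r=\max|c_i|/r_i$ and $R=2\log(100\,C_*|I|)$. If $|c_i|=4r_i$ for all $i$, then all $\alpha_i(v_0)>R$, by (\ref{signs}). By Corollary \ref{balance} with $m=0$, there is a single $\sigma\in T$ such that, for all these $c$, Lemma \ref{estimate} applies to $\sigma S_z(c)\sigma^{-1}$ with $\eta=1/100$. Writing $c^\Lambda=\prod_{i\in J}c_i^{\Lambda(h_i)}$, we get
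\begin{equation}\label{poly}
\big\|\sigma S_z(c)\sigma^{-1}-z^\Lambda c^\Lambda\Pi_0\big\|_1\leq|z^\Lambda|(4r)^\Lambda\big(\Theta_l(\tfrac1{100},R)-1\big).
\end{equation}
The compressions of the operator on the left to the spaces $V_{\leq n}$ are polynomial in $c$. By the maximum principle they satisfy this bound whenever $\|c\|_r\leq4$. Letting $n\to\infty$, we see that $\sigma S_z(c)\sigma^{-1}$ is of trace class and satisfies (\ref{poly}) on this whole polydisc. Its trace is a pointwise limit of uniformly bounded polynomials, so it is holomorphic in the interior.

For $\Lambda=\Lambda_i$ we have $l=2$. Since $|I|e^{-R}\leq10^{-4}$, we find $\Theta_2(\frac1{100},R)<\frac{17}{16}$. Hence $E=F_z-\mathrm{id}$ satisfies $\|E(c)\|_r\leq\frac14$ for $\|c\|_r\leq4$. By Cauchy's estimate, the derivative of $E$ has norm at most $\frac18$ on $D_r=\{\|c\|_r\leq2\}$. So $F_z$ is injective on $D_r$, with invertible derivative. If $\|y\|_r\leq\frac54$, then $c\mapsto y-E(c)$ is a contraction of $D_r$. Thus $y=F_z(c)$ for some $c\in D_r$, and $\|c-y\|_r\leq\frac14$. These estimates give the two inclusions.

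It remains to compare different polydiscs. By (\ref{signs}), if $r,r'\in\cH_z$, then their coordinatewise minimum $r''$ lies in $\cH_z$. Suppose that $F_z(c)=F_z(c')=y$ with $\|c\|_r<1$ and $\|c'\|_{r'}<1$. Then $\|y\|_{r''}\leq\frac54$, so $y=F_z(c'')$ for some $c''\in D_{r''}=D_r\cap D_{r'}$. Injectivity on $D_r$ and on $D_{r'}$ gives $c=c''=c'$.

The assertions about $\Omega_z$ in finite and indefinite type follow by taking $\sum(\log r_j)\gamma_j$ to be a large positive, respectively negative, multiple of $\gamma$. In affine type, the image of $\sum\R h_j$ under $(\alpha_i)_{i\in I}$ is the hyperplane determined by $\delta$. After averaging we obtain
\begin{equation}\label{omega}
\omega\in L(z)+\fa'\quad\text{with}\quad\alpha_i(\omega)=\epsilon:=-\frac{\log|q|}{\hgt\delta}\quad\text{for all }i,
\end{equation}
and we can choose $\omega$ to depend linearly on $L(z)$. If $\epsilon>R_0$, adding large multiples of $K$ to $\omega$ shows that $\Omega_z=\C^J$.
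\eop

\subsection{The affine case}

In this subsection $C$ is affine and $0<|q|<1$.

\begin{proposition}\label{radius}
If $c\neq0$, then $g=S_z(c)$ has positive spectral radius on $\overline{V(\Lambda_i)}$ for some $i\in J$.
\end{proposition}
\proofof{Proof}
With $\omega$ and $\epsilon>0$ as in (\ref{omega}), put
\[
B_m=\max_{i\in J}\big|e^{-m\Lambda_i(\omega)}\Delta_{\Lambda_i}(g^m)\big|^{1/k_i}.
\]
Since $c\neq0$, we have $B_1>0$. It therefore suffices to prove
\begin{equation}\label{growth}
B_m\geq\Big(B_1\prod_{k\geq1}(1-e^{-k\epsilon})\Big)^m\qquad(m\geq1).
\end{equation}
Both sides are continuous in $(c,z)$. The factors $1-\xi_{i,m}$ in (\ref{rec}) are rational functions of $t_0$, and by Lemma \ref{escape}(iii) none of them vanishes identically. So (\ref{rec}) runs forever on a dense set of pairs $(c,z)$, and we may assume that our pair is one of these.

Write $u_m=m\omega+\sum_jk_j\ell_{j,m}\gamma_j$ and $M_m=\max_j\ell_{j,m}$. Then $M_0=0$, and $M_m=\log B_m$ by Proposition \ref{LR}(ii). Fix $m\geq1$ and choose $i$ with $\ell_{i,m}=M_m$. Using $\alpha_i(K)=0$ and (\ref{signs}),
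\[
\alpha_i(u_m)=m\epsilon+\sum_{j\neq i}k_j(\ell_{j,m}-M_m)\alpha_i(\gamma_j)\geq m\epsilon .
\]
By (\ref{rec}), the second difference $\ell_{i,m+1}-2\ell_{i,m}+\ell_{i,m-1}$ equals $k_i^{-1}\log|1-\xi_{i,m}|$ if $N_i|m$, and is zero otherwise. Proposition \ref{LR}(iii) now gives
\[
M_{m+1}-2M_m+M_{m-1}\geq\ell_{i,m+1}-2\ell_{i,m}+\ell_{i,m-1}\geq\log(1-e^{-m\epsilon}).
\]
Summing twice yields (\ref{growth}).
\eop

For $\Lambda\in P_+^\tau$ put $\Lambda^0=\sum_{i\in J}\Lambda(h_i)\Lambda_i$. The weight $\Lambda-\Lambda^0$ vanishes on all coroots, so $\chi_\Lambda=z^{\Lambda-\Lambda^0}\chi_{\Lambda^0}$ on $G'z\tau$. Let $\cA_{z,k}$ be the span of the characters of level $\Lambda(K)=k$.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[(i)] The $\chi_\Lambda$ with $\Lambda=\Lambda^0$ are linearly independent on $T'z\tau$.
\item[(ii)] Let $W$ be a finite tensor product of modules $V(\Lambda)$, $\Lambda\in P_+^\tau$, of total level $k$. Let $\pi$ be a unitary operator on $W$ commuting with $G$ and $\tau$. Then the function $g\mapsto\Tr(\pi g\,|\,\overline W)$ lies in $\cA_{z,k}$.
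\item[(iii)] $\chi_\Lambda(S_z(c))$ is a polynomial in $c$, weighted homogeneous of degree $\Lambda(K)$. Its coefficients are holomorphic in $z$ for $|q|<1$.
\end{itemize}
\end{lemma}
\proofof{Proof}
(i) Let $\mathcal W^\tau$ be the centraliser of $\tau$ in the Weyl group, and $\rho$ a $\tau$-fixed Weyl vector. Combined with the Weyl--Kac formula, \cite[Theorem 3.1]{FRS} states that
\[
\chi_\Lambda(t\tau)\,A_0(t)=A_\Lambda(t),\qquad A_\Lambda(t)=\sum_{w\in\mathcal W^\tau}\hat\epsilon(w)\,t^{w(\Lambda+\rho)-\rho},
\]
with signs $\hat\epsilon(w)=\pm1$. This holds for every $\tau$, including the case in which $\mathcal W^\tau$ is trivial. The series converge absolutely for $|t^\delta|>1$. Since $\Lambda+\rho$ is regular dominant, distinct pairs $(w,\Lambda)$ with $\Lambda=\Lambda^0$ give exponents with distinct restrictions to $T'$. So the $A_\Lambda$ are non-zero Laurent series on $T'z$ with disjoint supports.

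(ii) By complete reducibility \cite[Theorem 10.7]{Kac}, $W$ is an orthogonal sum $\bigoplus_\nu W^\nu\otimes V(\nu)$, where $W^\nu$ is the finite dimensional space of highest weight vectors of weight $\nu$. The operator $\pi g$ maps the summand for $\nu$ to the summand for $\tau\nu$. Hence
\[
\Tr(\pi g)=\sum_{\nu\in P_+^\tau}\Tr(\pi\tau\,|\,W^\nu)\,z^{\nu-\nu^0}\chi_{\nu^0}(g),
\]
and the series converges absolutely. Only finitely many $\nu^0$ have level $k$, and no $\chi_{\nu^0}$ vanishes identically. So we may collect the terms with equal $\nu^0$.

(iii) We argue as in \cite{Br,Mo2}. The element $x_i(c_i)n_i$ maps $V_\mu$ into $\bigoplus_pV_{\mu+p\alpha_i}$. Its component for $p=0$ is $c_i^{\mu(h_i)}$ times a constant operator, and vanishes if $\mu(h_i)<0$. An equation $\mu=\tau\mu+\sum_{i\in J}p_i\alpha_i$ forces all $p_i=0$, as one sees by restricting to $\fa$. Therefore
\[
\chi_\Lambda(S_z(c))=\sum_{\mu\in P_+^\tau,\ \mu(K)=\Lambda(K)}m_{\Lambda\mu}\,z^\mu c^\mu
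\]
with constants $m_{\Lambda\mu}$. By Lemma \ref{afftrace} this converges absolutely for all $c$ and all $|q|<1$. Each monomial $c^\mu$ has degree $\Lambda(K)$.
\eop

\proofof{Proof of Theorem \ref{main}(ii)}
By Lemma \ref{algebra}, $\cA_z$ is a graded algebra, $S_z^*$ is a graded homomorphism, and $\dim\cA_{z,k}=\dim\C[c]_k$. Moreover $\cA_z$ embeds into the holomorphic functions on the connected manifold $T'z\tau$, so it is an integral domain. It remains to prove that $S_z^*$ is injective.

Suppose that all characters of positive level vanish at $g=S_z(c)$. Apply Lemma \ref{algebra}(ii) to the cyclic permutation of the factors of $V(\Lambda_i)^{\otimes m}$. This shows that $g^m$ has trace zero on $\overline{V(\Lambda_i)}$ for all $m\geq1$. The Fredholm determinant $\det(1-\zeta g)$ is then identically $1$, so $g$ has spectral radius zero on each of these spaces \cite{Si}. By Proposition \ref{radius}, $c=0$.

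By the Nullstellensatz and the graded Nakayama lemma, $\C[c]$ is therefore generated as an $\cA_z$-module by finitely many homogeneous elements, say $p$ of them. Put $d(k)=\dim\C[c]_{\leq k}=\dim\cA_{z,\leq k}$. Suppose that the kernel of $S_z^*$ contains a non-zero homogeneous element of degree $e$. Since $\cA_z$ is a domain, we obtain
\[
d(k)\leq p\,\big(d(k)-d(k-e)\big).
\]
This is impossible for large $k$, because $d(k)$ is asymptotic to a positive multiple of $k^{|J|}$.
\eop

\begin{corollary}
There are unique $\psi_i\in\cA_{z,k_i}$ with $\psi_i(S_z(c))=c_i$. Their coefficients in the basis of Lemma \ref{algebra}(i) are holomorphic in $z$ for $0<|q|<1$. On $G'z\tau$ every character is a polynomial in the $\psi_i$.
\end{corollary}
\proofof{Proof}
In each degree the matrix of $S_z^*$ is invertible and holomorphic in $z$.
\eop

\noindent{\it Remark:} Being finite linear combinations of characters, the $\psi_i$ are also holomorphic class functions on the set $\widehat{\mathcal LG}_{<1,\tau}$ of \cite{Mo2}. The cross-section is a right inverse of $(\psi,\tilde q)$ over the whole punctured unit disk. Part (ii) uses all characters; we do not assert that the fundamental ones generate $\cA_z$ for every $q$.

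\subsection{The indefinite case}

In this subsection $C$ is indefinite. The passage from an a priori bound to a second solution by degree theory is familiar from nonlinear eigenvalue problems, cf.\ \cite{Am}.

\begin{proposition}\label{proper}
The map $\Psi:\cB\to\cC$ is proper and is not surjective.
\end{proposition}
\proofof{Proof}
Take $\beta$ as in (Ind). Let $v_0\in\cB$ and $h=\Psi(v_0)$. By (\ref{real}) we have $\beta(v_m)-\beta(v_{m-1})\geq\sum_i\kappa_{i,m}$, so $\beta(v_m)$ increases to $\beta(h)$. All $\alpha_i(u_N)$ are positive, and hence
\[
0<\alpha_i(u_N)\leq\beta(u_N)\leq\beta(v_0)+(N-1)\beta(h)\leq N\beta(h).
\]
It follows that
\begin{equation}\label{apriori}
\sum_{i,m}\kappa_{i,m}\leq\beta(h)-\beta(v_0)\leq N\beta(h).
\end{equation}
In particular $f(N\beta(h))\leq\kappa_{i,N}\leq N\beta(h)$, so that $N\beta(h)\geq\log2$. Thus $\Psi$ is not surjective.

Now let $v_0^{(k)}\in\cB$ be a sequence with $\Psi(v_0^{(k)})\to h\in\cC$. We must find a subsequence converging in $\cB$. By (\ref{apriori}), the sums $\sum_{i,m}\kappa_{i,m}^{(k)}$ are bounded by a constant $B$. So the $v_0^{(k)}$ are bounded, and we may assume that $v_0^{(k)}\to v_0\in\fa$. Also $\alpha_i(u_m^{(k)})\geq f(B)>0$ whenever $N_i|m$. By induction on $m$, the recursion starting at $v_0$ runs forever, and $v_m^{(k)}\to v_m$ for each $m$. Further, $\sum_{i,m}\kappa_{i,m}\leq B$, so $v_m$ has a limit $v_\infty$. As $u_m/m\to v_\infty$, all $\alpha_i(v_\infty)\geq0$. It remains to show that
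\[
J_0=\{i\in J:\alpha_i(v_\infty)=0\}
\]
is empty.

Suppose not. The matrix $(2\delta_{ij}-\alpha_j(\gamma_i))_{i,j\in J_0}$ has non-negative entries. By the Perron--Frobenius theorem there are $\lambda\in\R$ and a non-zero form $\theta=\sum_{j\in J_0}\theta_j\alpha_j$, with all $\theta_j\geq0$, such that $\theta(\gamma_i)=\lambda\theta_i$ for $i\in J_0$. We have $\theta(v_\infty)=0$, and $\theta(\gamma_i)\leq0$ for $i\notin J_0$.

If $\lambda\leq0$, then $\theta(v_m)$ is non-decreasing with limit $0$. Hence $\theta(u_N)\leq0$, contradicting $\alpha_i(u_N)>0$.

If $\lambda>0$, choose $\epsilon>0$ with $\alpha_j(v_\infty)>2\epsilon$ for $j\notin J_0$, and let $\eta>0$. Choose $M$ so large that $\theta(v_{M-1})<\eta$ and the hypotheses of Lemma \ref{escape}(i) hold strictly for all $j\notin J_0$. The same inequalities hold for the sequences starting at $v_0^{(k)}$ when $k$ is large. Since $\theta(\gamma_i)\geq0$ for $i\in J_0$, we obtain
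\[
\theta\big(\Psi(v_0^{(k)})\big)=\theta(v_{M-1}^{(k)})-\sum_{m\geq M}\sum_{i\in J}\kappa_{i,m}^{(k)}\theta(\gamma_i)\leq\eta+\eta\sum_{j\notin J_0}|\theta(\gamma_j)| .
\]
Letting $k\to\infty$ and then $\eta\to0$ gives $\theta(h)\leq0$, contradicting $h\in\cC$.
\eop

\proofof{Proof of Theorem \ref{main}(iii)}
By Lemma \ref{escape} and Proposition \ref{proper}, $\Psi$ is a proper continuous map between open subsets of $\fa$, and $\cC$ is connected. So the Brouwer degree $\deg(\Psi,\cB,h)$ does not depend on $h\in\cC$. It is zero because $\Psi$ is not surjective.

Fix a norm on $\fa$. By Lemma \ref{escape}(iii) there is $R_1>\log|I|$ such that, whenever all $\alpha_i(h)>R_1$, the closed unit ball $D$ about $h$ lies in $\cB$ and $\|\Psi-\mathrm{id}\|<1$ on $D$. The straight line homotopy to the identity shows that $\Psi$ has degree $1$ at $h$ on the interior of $D$. As the total degree is zero, $h$ has one preimage in $D$ and another outside $D$.

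Let $z$ be positive. By (Ind), the coset $L(z)+\fa'$ contains such points $h$. Both preimages of $h$ lie in this coset. They are therefore of the form $L(z)+\sum(\log c_i)\gamma_i$ and $L(z)+\sum(\log c_i')\gamma_i$, with distinct $c,c'\in\R_{>0}^J$. Proposition \ref{limit} completes the proof.
\eop

\noindent{\it Remarks:} (i) The failure can be seen along a segment of traceable points issuing from the Coxeter element. Take
\[
C=\begin{pmatrix}2&-n\\-n&2\end{pmatrix},\qquad n\geq3,
\]
with $\tau=\mathrm{id}$, $z=1$ and $c_1=c_2=c\in(0,1)$. Then $\xi_{1,m}=\xi_{2,m}=\xi_m$, where
\[
\xi_0=1,\qquad\xi_1=c^{n-2},\qquad\xi_{m+1}\xi_{m-1}=\xi_m^2(1-\xi_m)^{n-2}.
\]
We have $0<\xi_m\leq\xi_1^m$. The limit $h\in\R(h_1+h_2)$ is determined by
\[
e^{-\alpha_i(h)}=\xi_1\prod_{m\geq1}(1-\xi_m)^{n-2}\leq\xi_1(1-\xi_1)\leq\tfrac14 .
\]
By Proposition \ref{limit}, the whole segment is traceable, and all characters on it depend only on this number. It is positive and continuous in $c$, and it tends to zero at both ends of the segment.

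(ii) The constant $R_0$ is not optimal. In indefinite type we have not determined the largest domain on which the conclusion of Theorem \ref{main}(i) remains true.

\end{document}
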